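# Inverting the Spatial Sign Covariance Matrix: Sharp Convergence and Dimension-Free Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial sign covariance matrix of an elliptical distribution has the eigenvectors of the shape matrix but different eigenvalues. Beyond two dimensions the distortion is undone by a fixed-point iteration, and it has not been known whether this inversion stays fast and stable when the dimension is large or the spectrum is spread out. We show that it does. The iteration contracts Hilbert's projective metric by the factor $1/2$, for every dimension, target and starting point, and this factor is sharp. The map from shape to sign covariance is a bijection on the positive operators of trace one in any separable Hilbert space, and its inverse is Lipschitz in every Schatten norm with an absolute constant. As a result, the shape of an elliptical distribution can be estimated without moment assumptions at the dimension-free rate of the Gaussian sample covariance.

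## 1 Introduction

Estimating how the variability of a random vector is divided among directions is a basic task of multivariate analysis. It is difficult when the tails are heavy, because the sample covariance may have no limit, and more so when there are fewer observations than variables. A common remedy is to replace each centered observation by its direction. The second moment of these unit vectors is the *spatial sign covariance matrix* (Locantore et al., 1999; Marden, 1999; Visuri et al., 2000).

For elliptical data this matrix has the correct eigenvectors, so it is widely used for robust principal components in high dimensions (Han and Liu, 2018) and for functional data (Gervini, 2008). Its eigenvalues, however, are biased toward equality. Proportions of explained variance, correlations and the shape matrix itself can be recovered only after that bias is removed.

In the plane the correction is explicit (Dürre et al., 2015). In higher dimensions, Dürre et al. (2016) proved that the eigenvalue map is injective and represented it by a one-dimensional integral. Dürre et al. (2017) proposed inverting it by a fixed-point iteration. The three-dimensional map also arises in the theory of fiber suspensions, where its invertibility is known (Montgomery-Smith et al., 2011). The estimator of Tyler (1987) needs no such correction, but it requires more observations than variables.

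The iteration has the form of matrix scaling (Sinkhorn, 1964) and of market-share inversion (Berry, 1994; Berry et al., 1995). Existence and convergence in a fixed dimension can be obtained from those theories. We borrow from them the use of Hilbert's metric (Franklin and Lorenz, 1989) and the observation that the Jacobian is a stochastic matrix. They do not give a contraction factor that is uniform over dimensions and spectra. To our knowledge, no such factor was known, nor any uniform bound on how much the inversion amplifies sampling error.

We resolve both questions. We prove that:

(a) each step of the iteration at least halves the error, and no smaller factor is valid in any dimension;

(b) the inverse map is defined on all positive operators of trace one and is Lipschitz in every Schatten norm, with an absolute constant;

(c) the corrected estimator attains, without moment assumptions, the effective-rank bound that Koltchinskii and Lounici (2017) proved for Gaussian sample covariances.

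Section 2 defines the map and states the two main theorems. Section 3 applies them to computation and estimation, Section 4 gives closed-form examples, and Section 5 discusses limitations. The proofs are in the supplementary material.

## 2 The Spatial Sign Map

Let $\mathcal H$ be a real separable Hilbert space of dimension at least two. Let $\mathcal D$ be the set of self-adjoint positive semidefinite operators on $\mathcal H$ with trace one. We write $\|\cdot\|_q$ for the Schatten norms, so that $q=1,2,\infty$ give the trace, Hilbert–Schmidt and operator norms.

**Definition 1 (Spatial sign map).** For $V\in\mathcal D$, let $Y\sim\mathcal N(0,V)$ and $U=Y/|Y|$. Set
$$\mathcal S(V)=\mathrm E[U\otimes U]\in\mathcal D .$$

**Remark 1.** If $X$ is elliptical with center $\mu$ and shape $V$, and has no atom at $\mu$, then $(X-\mu)/|X-\mu|$ has the law of $U$, whatever the tails of $X$. The same holds for the direction of the difference of two independent copies of $X$, provided they differ almost surely. Thus $\mathcal S(V)$ is also the multivariate Kendall's tau matrix of $X$.

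### 2.1 The Eigenvalue Map

Let $p\ge2$ and $\lambda\in(0,\infty)^p$, and let $Z_1,\dots,Z_p$ be independent standard normal variables. If $V$ is proportional to $\operatorname{diag}(\lambda)$, then $\mathcal S(V)$ is diagonal by symmetry. Its entries are
$$\Phi_i(\lambda)=\lambda_i m_i(\lambda),\qquad m_i(\lambda)=\mathrm E\,\frac{Z_i^2}{\sum_j\lambda_jZ_j^2}.$$
The identity $1/Q=\frac12\int_0^\infty e^{-tQ/2}dt$ gives the representation of Dürre et al. (2016):
$$m_i(\lambda)=\frac12\int_0^\infty\frac{w(t)}{1+\lambda_it}\,dt,\qquad w(t)=\prod_{j=1}^p(1+\lambda_jt)^{-1/2}.\tag{1}$$

**Definition 2 (Hilbert's projective metric).** For $h\in\mathbb R^p$ let $\operatorname{osc}h=\max_ih_i-\min_ih_i$. For positive vectors set
$$d(\lambda,\lambda')=\operatorname{osc}(\log\lambda-\log\lambda').$$

This is a complete metric on the open simplex $\Delta=\{\lambda>0:\sum_i\lambda_i=1\}$. On $\Delta$ it dominates $\max_i|\log(\lambda_i/\lambda_i')|$, so it controls the relative error of every eigenvalue.

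### 2.2 Contraction Theorem

**Theorem 2.1 (Contraction).** *For all $p\ge2$ and $\lambda,\lambda'\in(0,\infty)^p$,*
$$d\big(m(\lambda),m(\lambda')\big)\le\tfrac12\,d(\lambda,\lambda').\tag{2}$$
*The map $\Phi:\Delta\to\Delta$ is a bijection, and*
$$\tfrac12\,d(\lambda,\lambda')\le d\big(\Phi(\lambda),\Phi(\lambda')\big)\le d(\lambda,\lambda').\tag{3}$$
*For each $p$, the constant $1/2$ is best possible in both (2) and (3).*

*Proof.* See Section A.

### 2.3 Stability Theorem

Sampling error moves the eigenvectors as well, and it is small in norm rather than relative to each eigenvalue. The next theorem covers such perturbations.

**Theorem 2.2 (Stability).** *The map $\mathcal S:\mathcal D\to\mathcal D$ is a bijection. For all $V,V'\in\mathcal D$ and $1\le q\le\infty$,*
$$\|V-V'\|_q\le75\,\|\mathcal S(V)-\mathcal S(V')\|_q.\tag{4}$$

*Proof.* See Section B.

**Remark 2.** No assumption is made on the dimension, rank, condition number or spectral gaps. A reverse inequality is false, as Section 4.1 shows.

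## 3 Computation and Estimation

### 3.1 Fixed-Point Iteration

Given $\delta\in\Delta$, the iteration of Dürre et al. (2017) is
$$\lambda^{(k+1)}=T_\delta(\lambda^{(k)}),\qquad T_\delta(\lambda)_i=\frac{\delta_i/m_i(\lambda)}{\sum_j\delta_j/m_j(\lambda)}.\tag{5}$$
Write $r(\lambda)=\sum_j\lambda_j/\max_j\lambda_j$ for the effective rank.

**Theorem 3.1 (Convergence).** *Let $\lambda^*=\Phi^{-1}(\delta)$ and $\varepsilon_k=d(\lambda^{(k)},\lambda^*)$. For every starting point in $\Delta$ and every $k\ge1$,*
$$\varepsilon_k\le2^{-k}\varepsilon_0,\qquad \varepsilon_k\le d(\lambda^{(k)},\lambda^{(k-1)}).$$
*If $\lambda^{(0)}=\delta$, then $\varepsilon_0\le\log(\max_i\delta_i/\min_i\delta_i)$. Moreover,*
$$\limsup_{k\to\infty}\varepsilon_k^{1/k}\le\min\Big\{\frac12,\frac2{r(\lambda^*)+2}\Big\}.$$

*Proof.* See Section A.

**Remark 3.** The second inequality gives a stopping rule, since the remaining error is at most the length of the last step. The number of steps needed for a given accuracy grows at most doubly logarithmically in the condition number and does not otherwise depend on $p$.

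### 3.2 Error Bounds for the Shape Estimator

Let $U_1,\dots,U_n$ be independent copies of $U$. By Remark 1, they can be obtained from $n$ elliptical observations with known center, or from $2n$ with unknown center. Define
$$\widehat S=\frac1n\sum_{i=1}^nU_i\otimes U_i,\qquad \widehat V=\mathcal S^{-1}(\widehat S).$$
By Theorem 2.2, $\widehat V$ always exists. It is computed by applying (5) to the at most $n$ nonzero eigenvalues of $\widehat S$ and keeping the eigenvectors.

**Theorem 3.2 (Dimension-free error bounds).** *Let $V\in\mathcal D$ and $r=1/\|V\|_\infty$. Then $\mathrm E\|\widehat V-V\|_2^2\le75^2/n$. There is an absolute constant $C$ such that, for $1\le t\le n$, with probability at least $1-5e^{-t}$,*
$$\|\widehat V-V\|_\infty\le C\,\|V\|_\infty\left(\sqrt{\frac{r+t}{n}}+\frac rn\right).\tag{6}$$

*Proof.* See Section C.

**Remark 4.** Replacing a fraction $\eta$ of the $U_i$ by arbitrary unit vectors changes $\widehat S$ by at most $2\eta$ in trace norm. It therefore changes $\widehat V$ by at most $150\eta$ in trace norm, in any dimension.

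## 4 Examples

### 4.1 Two Dimensions

For $p=2$ one has $\Phi_i(\lambda)=\sqrt{\lambda_i}/(\sqrt{\lambda_1}+\sqrt{\lambda_2})$. Hence $\mathcal S$ itself is not Lipschitz near a matrix of rank one.

The shape $(0.9,0.1)$ has sign covariance $(0.75,0.25)$, so the uncorrected estimator is inconsistent. For this target, (5) sends the ratio $\rho=\lambda_1/\lambda_2$ to $3\sqrt\rho$. Starting at $\delta$, the ratios are $3,\ 5.20,\ 6.84,\ 7.85,\dots$, and the logarithmic distance to $9$ is exactly halved at each step.

### 4.2 Spherical Shapes

When all eigenvalues are equal, the squared coordinates of $U$ have the Dirichlet$(\frac12,\dots,\frac12)$ distribution. By (A.1) and (A.2) below, the linearized iteration multiplies every error by $2/(p+2)$. Since $r=p$, the asymptotic rate in Theorem 3.1 is attained.

## 5 Conclusion

The correction that turns a spatial sign covariance into a shape matrix always exists, is computed at a uniform geometric rate, and enlarges errors by at most a constant factor. Any Schatten-norm guarantee for the sample sign covariance or the multivariate Kendall's tau therefore carries over to the shape matrix.

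The factor $1/2$ is sharp, but we have not optimized the constant $75$. The bound (6) concerns rates and makes no claim of asymptotic efficiency. It also controls only the absolute error, not the affine-invariant error $\|V^{-1/2}\widehat VV^{-1/2}-I\|_\infty$.

---

# SUPPLEMENTARY MATERIAL

## A Contraction of the Eigenvalue Iteration

Fix $\lambda\in(0,\infty)^p$ and put $a_j(t)=\lambda_jt/(1+\lambda_jt)$. Let $\mathrm E_i$ denote expectation under the probability measure
$$\nu_i(dt)=\frac{w(t)}{2m_i(1+\lambda_it)}\,dt,\qquad t>0.$$
Differentiating (1) under the integral sign gives
$$J_{ij}:=-\frac{\partial\log m_i}{\partial\log\lambda_j}=\mathbf 1_{\{i=j\}}\,\mathrm E_ia_i+\tfrac12\,\mathrm E_ia_j.\tag{A.1}$$
Since $m_i$ is homogeneous of degree $-1$, each row of $J$ sums to one:
$$\mathrm E_ia_i+\tfrac12\sum_j\mathrm E_ia_j=1.\tag{A.2}$$
If $\lambda_i\ge\lambda_l$, then $d\nu_l/d\nu_i\propto(1+\lambda_it)/(1+\lambda_lt)$ is nondecreasing in $t$. Each $a_j$ is increasing, so
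$$\mathrm E_ia_j\le\mathrm E_la_j\quad\text{for all }j,\text{ whenever }\lambda_i\ge\lambda_l.\tag{A.3}$$

**Lemma A.1.** *Let $i\ne l$ and $\lambda_i\ge\lambda_l$. Put $c_j=J_{lj}-J_{ij}$ for $j\ne i$, and $\tau_{il}=\sum_{j\ne i}c_j$. Then all $c_j\ge0$, and for every $h\in\mathbb R^p$,*
$$(Jh)_i-(Jh)_l=\sum_{j\ne i}c_j(h_i-h_j).\tag{A.4}$$
*Furthermore,*
$$\tau_{il}\le\mathrm E_ia_i\le\frac2{r(\lambda)+2}\qquad\text{and}\qquad\tau_{il}\le\frac12.$$

*Proof.* The sign of $c_j$ follows from (A.1) and (A.3). Both rows sum to one, which gives (A.4) and
$$\tau_{il}=J_{ii}-J_{li}=\tfrac32\,\mathrm E_ia_i-\tfrac12\,\mathrm E_la_i.\tag{A.5}$$
By (A.3), this is at most $\mathrm E_ia_i$. With $\lambda_{\max}=\max_j\lambda_j$, we have
$$a_j\ge\frac{\lambda_jt}{1+\lambda_{\max}t}\ge\frac{\lambda_j}{\lambda_{\max}}\,a_i .$$
Hence (A.2) yields $(1+r(\lambda)/2)\,\mathrm E_ia_i\le1$.

It remains to show $\tau_{il}\le1/2$. Let $\kappa=\lambda_l/\lambda_i$. If $\kappa=1$, then $a_l=a_i$, and (A.2) gives $\mathrm E_ia_i\le1/2$. Suppose $\kappa<1$ and change variables to
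$$v=\left(\frac{1+\lambda_lt}{1+\lambda_it}\right)^{1/2}\in(\sqrt\kappa,1).$$
Direct calculation gives
$$1-v^2=(1-\kappa)a_i,\qquad -\frac{dv}{dt}=\frac{\lambda_i-\lambda_l}{2(1+\lambda_it)^{3/2}(1+\lambda_lt)^{1/2}}.$$
Under $\nu_i$, the density of $v$ is therefore proportional to $\prod_{j\ne i,l}(1+\lambda_jt)^{-1/2}$, which is a bounded nondecreasing function of $v$. Such a density is a mixture of uniform densities on intervals $[b,1]$, with a random $b\in[\sqrt\kappa,1)$. Thus
$$3\,\mathrm E_iv^2=1+\mathrm Eb+\mathrm Eb^2,\qquad \mathrm E_iv^{-2}=\mathrm E[1/b].$$
Since $d\nu_l/d\nu_i\propto v^{-2}$, Jensen's inequality gives
$$\mathrm E_lv^2=\frac1{\mathrm E_iv^{-2}}=\frac1{\mathrm E[1/b]}\le\mathrm Eb .$$
Substituting into (A.5),
$$2(1-\kappa)\tau_{il}=2-3\,\mathrm E_iv^2+\mathrm E_lv^2\le1-\mathrm Eb^2\le1-\kappa.\qquad\square$$

*Proof of Theorem 2.1.* Lemma A.1 gives
$$\operatorname{osc}(Jh)\le\min\Big\{\frac12,\frac2{r(\lambda)+2}\Big\}\operatorname{osc}h.\tag{A.6}$$
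Integrating along the segment from $\log\lambda$ to $\log\lambda'$ proves (2).

Since $d(T_\delta\lambda,T_\delta\lambda')=d(m(\lambda),m(\lambda'))$, the map $T_\delta$ has a unique fixed point in $\Delta$. A point $\lambda$ is fixed exactly when $\Phi(\lambda)$ is proportional to $\delta$. Both vectors sum to one, so this means $\Phi(\lambda)=\delta$. Hence $\Phi$ is a bijection.

The identity $\log\lambda=\log\Phi-\log m$, the triangle inequality and (2) give the lower bound in (3). For the upper bound, the Jacobian of $\log\Phi$ with respect to $\log\lambda$ is $I-J$. By (A.4), for $i\ne l$ with $\lambda_i\ge\lambda_l$,
$$((I-J)h)_i-((I-J)h)_l=\Big[(1-\tau_{il})h_i+\sum_{j\ne i}c_jh_j\Big]-h_l .$$
The bracket is a convex combination of entries of $h$. Thus $\operatorname{osc}((I-J)h)\le\operatorname{osc}h$, and we integrate as before.

For sharpness, take $\lambda=(1,1,\epsilon,\dots,\epsilon)$ and $h=(1,-1,0,\dots,0)$. By (A.1), $Jh=(\mathrm E_1a_1)h$. As $\epsilon\to0$, dominated convergence gives
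$$\mathrm E_1a_1\to\int_0^\infty t(1+t)^{-3}dt=\tfrac12 .$$
So both $J$ and $I-J$ multiply $h$ by a factor tending to $1/2$. $\square$

*Proof of Theorem 3.1.* By (2), $\varepsilon_k\le\varepsilon_{k-1}/2$. Combining this with $\varepsilon_{k-1}\le\varepsilon_k+d(\lambda^{(k)},\lambda^{(k-1)})$ gives the second inequality. Now $T_\delta$ sends the uniform vector to $\delta$. Applying the second inequality to that step gives the bound on $\varepsilon_0$. The asymptotic rate follows from (A.6) and the continuity of $r$ at $\lambda^*$. $\square$

## B Stability of the Inverse

We first bound the inverse of the differential of $\mathcal S$ in finite dimensions. On positive definite $p\times p$ matrices,
$$\mathcal S(V)=\frac12\int_0^\infty V(I+tV)^{-1}\det(I+tV)^{-1/2}\,dt.\tag{B.1}$$
This map is smooth and commutes with orthogonal conjugation. Fix $V=\operatorname{diag}(\lambda)$ with $\lambda\in\Delta$ and $\lambda_1\ge\dots\ge\lambda_p$. Put $\delta=\Phi(\lambda)$ and $n_j=1/m_j=\lambda_j/\delta_j$. By the Cauchy–Schwarz inequality,
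$$n_j\le\mathrm E\Big[Z_j^2\sum_k\lambda_kZ_k^2\Big]=1+2\lambda_j\le3.\tag{B.2}$$

For $x,y\in[0,\lambda_1]$, not both zero, define
$$K(x,y)=\left(\frac12\int_0^\infty\frac{w(t)\,dt}{(1+tx)(1+ty)}\right)^{-1}.$$
Let $H$ be symmetric with trace zero, and let $G$ be the derivative of $\mathcal S$ at $V$ in the direction $H$. The derivative of $V(I+tV)^{-1}$ is $(I+tV)^{-1}H(I+tV)^{-1}$, so
$$H_{ij}=K(\lambda_i,\lambda_j)\,G_{ij}\quad(i\ne j),\qquad G_{ii}=(Lh)_i,\tag{B.3}$$
where $h_i=H_{ii}/\lambda_i$ and $L=\operatorname{diag}(\delta)(I-J)$.

### B.1 Diagonal Entries

**Lemma B.1.** *For $1\le q\le\infty$, $\ \|(H_{ii})\|_{\ell^q}\le24\,\|(G_{ii})\|_{\ell^q}$.*

*Proof.* For $i\ne j$ we have $\delta_iJ_{ij}=\frac14\int_0^\infty a_ia_jw\,dt/t$, so $L$ is symmetric. By (A.6),
$$\operatorname{osc}u\le2\operatorname{osc}((I-J)u),\tag{B.4}$$
so the kernel of $L$ consists of the constant vectors. For each $k$ we can therefore solve
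$$Lu^{(k)}=\lambda_k(e_k-\lambda),$$
uniquely up to an additive constant. Since $\sum_j\lambda_jh_j=\operatorname{tr}H=0$,
$$\sum_ju^{(k)}_jG_{jj}=\langle Lu^{(k)},h\rangle=H_{kk}.$$
By Schur's test, it suffices to choose the constants so that the matrix $(u_j^{(k)})$ has absolute row and column sums at most $24$. Let $l(k)$ be the largest index different from $k$, and normalize by $u^{(k)}_{l(k)}=0$.

*Row sums.* Fix $k$, and write $u=u^{(k)}$ and $l=l(k)$. Then $(I-J)u=f$, where $f_j=n_j(\mathbf 1_{\{j=k\}}-\lambda_k)$. By (B.2), all $f_j$ lie in $[-3\lambda_k,3(1-\lambda_k)]$. Hence (B.4) gives $\operatorname{osc}u\le6$, and in particular $|u_k|\le6$.

For $j\ne k,l$ we have $\lambda_j\ge\lambda_l$, and
$$1\ge\frac{m_j}{m_l}=\mathrm E_l\frac{1+\lambda_lt}{1+\lambda_jt}\ge1-\mathrm E_la_j .$$
It follows that $|f_j-f_l|=\lambda_kn_j(1-m_j/m_l)\le3\,\mathrm E_la_j$. By Lemma A.1 and (A.3),
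$$|(Ju)_j-(Ju)_l|\le6\tau_{jl}\le6\,\mathrm E_ja_j\le6\,\mathrm E_la_j .$$
Since $u=f+Ju$ and $u_l=0$, we obtain $|u_j|\le9\,\mathrm E_la_j$. Finally, (A.2) gives $\sum_j\mathrm E_la_j\le2$, so $\sum_j|u_j|\le6+18=24$.

*Column sums.* Let $\tilde u^{(k)}$ be the solution normalized by $\tilde u_p^{(k)}=0$. It equals $u^{(k)}$ for $k<p$, and for $k=p$ the two differ by a constant of absolute value at most $6$.

For signs $\sigma_k\in\{\pm1\}$, put $\tilde u=\sum_k\sigma_k\tilde u^{(k)}$ and $\bar\sigma=\sum_k\lambda_k\sigma_k$. Then
$$((I-J)\tilde u)_j=n_j(\sigma_j-\bar\sigma)\in[-3(1+\bar\sigma),\,3(1-\bar\sigma)].$$
By (B.4), $|\tilde u_j|\le\operatorname{osc}\tilde u\le12$. Maximizing over the signs gives $\sum_k|\tilde u_j^{(k)}|\le12$, and hence $\sum_k|u_j^{(k)}|\le18$. $\square$

### B.2 Off-Diagonal Entries

We use the following consequence of the inequality of Ando et al. (1987). If $M_{ij}=\langle f_i,g_j\rangle$ for vectors in a Hilbert space, then the entrywise product satisfies
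$$\|M\circ G\|_q\le\max_i|f_i|\,\max_j|g_j|\;\|G\|_q,\qquad1\le q\le\infty.\tag{B.5}$$

**Lemma B.2.** *The matrix $\mathbf K=(K(\lambda_i,\lambda_j))$ satisfies $\|\mathbf K\circ G\|_q\le46\,\|G\|_q$ for every matrix $G$ and every $1\le q\le\infty$.*

*Proof.* Write $K(x,y)=K(\max(x,y),0)+F(x,y)$. The function $K$ is symmetric and nondecreasing in each variable, and $K(\lambda_j,0)=n_j$. So the first term has matrix
$$\max(n_i,n_j)=3-\min(3-n_i,3-n_j).$$
The minimum is the inner product in $L^2(\mathbb R)$ of the indicators of $[0,3-n_i]$ and $[0,3-n_j]$. By (B.5), the first term contributes at most $6\|G\|_q$.

We now bound $F$. Since $w(t)\ge e^{-t/2}$ and $(1+tx)^{-1}\ge e^{-t}$ for $x\le1$, we have $K\le5$. Let $\mathrm E^{x,y}$ denote expectation under the density proportional to $w(t)/((1+tx)(1+ty))$, and put $\alpha_x=tx/(1+tx)$. Differentiation gives
$$x\partial_xK=K\,\mathrm E^{x,y}\alpha_x,\qquad xy\,\partial_x\partial_yK=K\big(2\,\mathrm E^{x,y}\alpha_x\,\mathrm E^{x,y}\alpha_y-\mathrm E^{x,y}[\alpha_x\alpha_y]\big).\tag{B.6}$$
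In particular, $|xy\,\partial_x\partial_yK|\le10\,\mathrm E^{x,y}\alpha_y$.

Suppose $0<x\le y\le\lambda_1$. The ratio of the density above to $(1+ty)^{-3/2}$ is nonincreasing in $t$, because $w$ contains the factor $(1+t\lambda_1)^{-1/2}$. As $\alpha_x$ is increasing in $t$,
$$\mathrm E^{x,y}\alpha_x\le\frac y2\int_0^\infty\frac{\alpha_x\,dt}{(1+ty)^{3/2}}\le\frac1{2\sqrt y}\int_0^\infty\frac{x\,dt}{\sqrt t\,(1+tx)}=\frac\pi2\sqrt{\frac xy}.\tag{B.7}$$

For $x<y$ we have $F(x,y)=K(x,y)-K(0,y)$. Then (B.6), (B.7) and integration in $x$ give
$$|x\partial_xF|\le\tfrac{5\pi}2\sqrt{x/y},\qquad|F|\le5\pi\sqrt{x/y}.$$
For $x>y$ we have $F(x,y)=K(x,y)-K(x,0)$. Symmetry bounds $F$, and integrating the mixed derivative in the second variable from $0$ to $y$ bounds its derivative:
$$|F|\le5\pi\sqrt{y/x},\qquad|x\partial_xF|\le10\pi\sqrt{y/x}.$$
The limits at zero used here hold by dominated convergence.

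Let $\mathcal W$ be the Sobolev space on $(-\infty,\log\lambda_1]$ with $|g|_{\mathcal W}^2=\int(g^2+g'^2)$. The function $g_y(s)=F(e^s,y)$ is continuous and piecewise smooth, and the four bounds above give
$$|g_y|_{\mathcal W}^2\le25\pi^2\big(\tfrac14+1+1+4\big)<40^2 .$$
Evaluation at a point has norm at most one on $\mathcal W$, since $g(s)^2\le\int_{-\infty}^s2|gg'|\le|g|_{\mathcal W}^2$. Hence $F(\lambda_i,\lambda_j)=\langle f_i,g_{\lambda_j}\rangle_{\mathcal W}$ with $|f_i|_{\mathcal W}\le1$. By (B.5), $F$ contributes at most $40\|G\|_q$. $\square$

### B.3 Proof of Theorem 2.2

We begin with the positive definite $p\times p$ matrices of trace one. Theorem 2.1 shows that $\mathcal S$ maps this set onto itself.

It is also injective there. By (B.1), $\mathcal S(V)=\varphi(V)$, where
$$\varphi(x)=\frac12\int_0^\infty \frac{x\,w(t)}{1+tx}\,dt$$
is strictly increasing and depends only on the spectrum of $V$. If $\mathcal S(V)=\mathcal S(V')$, then $V$ and $V'$ have the same ordered spectrum by Theorem 2.1. They therefore have the same $\varphi$, and so $V=V'$.

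By (B.3),
$$H=\mathbf K\circ G-\operatorname{diag}(\mathbf K_{ii}G_{ii})+\operatorname{diag}(H_{ii}).$$
Taking the diagonal does not increase a Schatten norm. Lemmas B.1 and B.2, together with $K\le5$, thus give
$$\|H\|_q\le(46+5+24)\|G\|_q=75\|G\|_q .$$
In particular, the differential is invertible on the symmetric matrices of trace zero, so $\mathcal S^{-1}$ is smooth. Integrating along the segment from $\mathcal S(V)$ to $\mathcal S(V')$ proves (4) for positive definite matrices.

Next, $\mathcal S$ is continuous on $\mathcal D$ in trace norm. If $V_k\to V$ in trace norm, the Powers–Størmer inequality $\|V_k^{1/2}-V^{1/2}\|_2^2\le\|V_k-V\|_1$ lets us couple $Y_k\sim\mathcal N(0,V_k)$ and $Y\sim\mathcal N(0,V)$ so that $Y_k\to Y$ in mean square. Since $Y\ne0$ almost surely, bounded convergence gives $\mathcal S(V_k)\to\mathcal S(V)$.

Any two elements of $\mathcal D$ can be approximated in trace norm by elements of $\mathcal D$ that are supported, and positive definite, on a common finite-dimensional subspace. This extends (4) to $\mathcal D$ and proves injectivity.

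Finally, approximate a given $S\in\mathcal D$ by such operators $S_k=\mathcal S(V_k)$. By (4) with $q=1$, the sequence $V_k$ is Cauchy in trace norm. Its limit $V\in\mathcal D$ satisfies $\mathcal S(V)=S$ by continuity. $\square$

## C Error Bounds

We use two known inequalities.

**(I)** (Koltchinskii and Lounici, 2017, Theorem 9.) Let $\xi$ be a centered random vector in $\mathcal H$ with trace-class covariance $\Sigma$. Suppose that $\|\langle\xi,v\rangle\|_{\psi_2}\le B\langle\Sigma v,v\rangle^{1/2}$ for all $v$, and put $\rho=\operatorname{tr}\Sigma/\|\Sigma\|_\infty$. For $t\ge1$, the sample covariance of $n$ independent copies satisfies, with probability at least $1-e^{-t}$,
$$\|\widehat\Sigma-\Sigma\|_\infty\le C_B\|\Sigma\|_\infty\max\Big\{\sqrt{\rho/n},\ \rho/n,\ \sqrt{t/n},\ t/n\Big\}.$$

**(II)** (Pinelis and Sakhanenko, 1986.) Let $\zeta_1,\dots,\zeta_n$ be independent centered vectors in a separable Hilbert space, with $\mathrm E|\zeta_i|^k\le\frac12k!\,\sigma^2b^{k-2}$ for all $k\ge2$. Then for $x>0$,
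$$\mathrm P\Big(\Big|\sum_i\zeta_i\Big|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2n\sigma^2+2bx}\Big).$$

*Proof of Theorem 3.2.* By (4), it suffices to bound $\widehat S-\mathcal S(V)$. Since $\|U\otimes U\|_2=1$, we have $\mathrm E\|\widehat S-\mathcal S(V)\|_2^2\le1/n$, which proves the first claim.

For the second, realize each $U_i$ as $Y_i/|Y_i|$ and split
$$U\otimes U=W\otimes W+R,\qquad W=U\,\mathbf 1_{\{|Y|\ge1/2\}},\qquad R=(U\otimes U)\,\mathbf 1_{\{|Y|<1/2\}}.$$

*The main term.* The vector $W$ is symmetric, and $|\langle W,v\rangle|\le2|\langle Y,v\rangle|$. Let $Y'$ be an independent copy of $Y$ and set $\xi^\pm=W\pm Y'$. Their common covariance $\Sigma$ satisfies $V\preceq\Sigma\preceq5V$ and $\operatorname{tr}\Sigma\le2$. So $\xi^+$, $\xi^-$ and $Y'$ each satisfy (I) with an absolute constant $B$ and with $\rho\le2r$. Moreover,
$$W\otimes W=\tfrac12(\xi^+\otimes\xi^++\xi^-\otimes\xi^-)-Y'\otimes Y'.$$
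Three applications of (I) show that, with probability at least $1-3e^{-t}$, the sample mean of $W\otimes W$ differs from its expectation by at most the right side of (6).

*The remainder.* The eigenvalues of $V$ satisfy $\sum_j\lambda_j^2\le1/r$. For $s>0$ this gives
$$\mathrm Ee^{-s|Y|^2}=\prod_j(1+2s\lambda_j)^{-1/2}\le e^{-s+s^2/r}.$$
Taking $s=3r/8$ in Markov's inequality yields $\mathrm P(|Y|<1/2)\le e^{-9r/64}\le e^{-r/8}$. Hence, for $k\ge2$,
$$\mathrm E\|R-\mathrm ER\|_2^k\le2^ke^{-r/8}\le k!\,(16/r)^k .$$
Apply (II) in the space of Hilbert–Schmidt operators, with $b=16/r$, $\sigma^2=2b^2$ and $x=4b\sqrt{nt}$. Since $t\le n$, with probability at least $1-2e^{-t}$ the sample mean of $R$ is within $64\|V\|_\infty\sqrt{t/n}$ of its expectation. This holds in Hilbert–Schmidt norm, and therefore in operator norm.

Adding the two bounds and applying (4) proves (6). $\square$
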